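# Topological recursion at essential singularities: a necessary and sufficient condition for the limit to exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchard, Kramer and Weller defined topological recursion for a function $x$ with exponential singularities as a limit along one explicit family of meromorphic approximations. They assumed that $xy$ is meromorphic and has a pole at each singularity. We allow arbitrary essential singularities and arbitrary admissible approximations with $xy$ fixed, and we do not require $xy$ to have poles at the singularities. Under a non-degeneracy condition at the multiple poles of $xy$, we prove that the correlators converge if and only if an explicit normal form of the approximating functions converges at every zero of $d(xy)$. The limiting normal forms classify the limits. As applications, we determine exactly when the limit is independent of the approximation, and exactly when the Bouchard–Kramer–Weller limit exists.

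## 1. Introduction

### 1.1. Motivation

Topological recursion [1, 2] assigns correlators $\omega_{g,n}$ to a spectral curve $(\Sigma,x,y,B)$ with meromorphic $x$ and $y$. Bouchard, Kramer and Weller [3] extended it to *transalgebraic* curves. For these, $\Sigma$ is compact, $x=M_0e^{M_1}$, and the functions $M_0$, $M_1$ and $Y=xy$ are meromorphic. The extension uses the approximations

$$x_N=M_0\Big(1+(\tau-1)\frac{M_1}{N}\Big)^{-N}\Big(1+\tau\frac{M_1}{N}\Big)^{N},\qquad y_N=\frac{Y}{x_N}.\tag{1.1}$$

Their main theorem [3, Theorem 4.3] says that the correlators converge to meromorphic limits independent of $\tau$. It assumes that the finite ramification points are admissible and that $Y$ has a pole at every essential singularity.

The theorem thus restricts the singularities, the sequence and the function $Y$. A footnote in [3, Section 3.3] suggests that the last restriction might be replaced by a congruence between the orders of $M_0$, $M_1$ and $Y$.

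#### 1.1.1. An example

Take $\Sigma=\mathbb P^1$, $Y=z^2$ and $\tau=\frac12$. We will see that the correlators converge for $x=ze^{z^{-2}}$ and diverge for $x=ze^{z^{-3}}$. In the first case, multiply $x_N$ by $1+az/(1+(Nz)^N)$, which tends to $1$ away from the origin. The correlators still converge, but the limit of $\omega_{1,1}$ changes by $a\,dz/(16z^2)$.

#### 1.1.2. An explanation

The correlators remember the Laurent expansion of $x_N$ at each zero of $dY$, up to multiplication by a function of $Y$. When such a zero is an essential singularity, the convergence $x_N\to x$ says nothing about this expansion. We show that the expansion accounts for all divergence and for all dependence on the sequence.

### 1.2. Main results

Let $\Sigma$ be compact, let $Y$ be meromorphic on $\Sigma$, and let $x$ be meromorphic outside a finite set $E$. Let $x_N\to x$ be any approximation by meromorphic functions such that the curves $(\Sigma,x_N,Y/x_N,B)$ are admissible. We impose one further condition, (P) of Definition 2.2, which is empty if all poles of $Y$ are simple.

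At a zero $q$ of $dY$, choose a coordinate with $Y=Y(q)+z^m$. For a Laurent series $f=\sum f_kz^k$, put

$$\nu(f)=\frac{z\,f(z)}{\sum_{k\equiv1\ (\mathrm{mod}\ m)}f_kz^k}.\tag{1.2}$$

Our main result is Theorem 5.1:

> *The correlators converge if and only if, at every zero of $dY$, one of the sequences $\nu(x_N)$, $\nu(1/x_N)$ eventually consists of power series and converges coefficientwise. Two sequences have the same limiting correlators if and only if they have the same limiting germs. At the zeros of $dY$ in $E$, every germ occurs.*

The last assertion assumes that the limit curve is admissible away from $E$. Under the same assumption we obtain two consequences.

- The limit exists independently of the approximation near $E$ exactly when $dY$ has no zero in $E$ (Corollary 5.2). No growth condition on $x$ is needed.
- The limit along (1.1) exists exactly when $M_1$ is locally a function of $Y$ at each essential singularity where $dY=0$. It is then independent of $\tau$ (Corollary 5.3). This replaces the pole hypothesis of [3] by a necessary and sufficient condition.

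### 1.3. Related developments

Borot, Bouchard, Chidambaram, Kramer and Shadrin [4] give sufficient conditions for topological recursion to commute with limits in families of meromorphic curves. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin [5, Section 7] reprove the Atlantes case of [3], in which $Y$ is a global coordinate, by $x$–$y$ duality. Weller [6] proves convergence along specially constructed sequences for periodic curves and for curves $P(x,e^{xy})=0$. His Section 1.4 also describes recent work that treats essential singularities by deforming contours in generalized topological recursion [7]. To our knowledge, none of these works gives a necessary and sufficient condition for arbitrary approximations.

We use the $x$–$y$ swap of [8], in the form given in [5, 7]. The correction term in (3.4) is modelled on logarithmic topological recursion [9, 10] and on the treatment of Atlantes numbers in [5].

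Proposition 3.6 is close to known results. Its deformation is of the kind studied in [4] and [7, Section 5]. Taking limits after summing over a whole fibre goes back to [2, 11, 4]. The duality for the $(r,s)$ curves themselves is proved by Chidambaram and Hock [12]. Our main new ingredient is Theorem 4.1, which deduces convergence of germs from convergence of correlators.

### 1.4. Outline of the paper

Section 2 introduces approximating sequences and germs. Section 3 constructs dual correlators whose poles do not move with $N$. Section 4 recovers the germs from them, using a computation deferred to Appendix A. Section 5 proves the main results, and Section 6 lists open questions.

### 1.5. Notation

We put $X=\log x$ and $Y=xy$, so that $\omega_{0,1}=Y\,dX$. We also put $\varsigma(t)=e^{t/2}-e^{-t/2}$ and $S(t)=\varsigma(t)/t$.

We write $z_I=(z_1,\dots,z_n)$, and $\pi\vdash Z$ for a set partition. The symbol $[u^r]$ extracts a coefficient, and $d\frac1{dY}$ sends a one-form $\alpha$ to $d(\alpha/dY)$. A correlator is *stable* if $\chi=2g-2+n>0$, and *lower* means of smaller $\chi$. Limits and $O$-estimates of formal series are coefficientwise, with no uniformity.

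## 2. Spectral curves and their approximations

### 2.1. Topological recursion

A *meromorphic spectral curve* $(\Sigma,x,y,B)$ consists of a Riemann surface, non-constant meromorphic functions $x$ and $Y=xy$, and a symmetric bidifferential $B$. The only pole of $B$ is a double pole on the diagonal, with biresidue $1$. We do not require $(x,y)$ to be injective.

At a ramification point $a$ of order $r$, choose $\zeta$ with $x=x(a)+\zeta^r$ or $x=\zeta^{-r}$, and expand $\omega_{0,1}=\sum t_k\zeta^{k-1}d\zeta$. Let $s$ be the least $k$ with $t_k\ne0$ and $r\nmid k$, with $s=\infty$ if there is none. We call $(r,s)$ the *type* of $a$, and say that $a$ *contributes* if $s\ge1$. The other ramification points are left out of the recursion.

The curve is *admissible* if every contributing point has $s\le r+1$ and $r\equiv\pm1\pmod s$. Where $Y:\Sigma\to\mathbb P^1$ is unramified we have $s\in\{\pm1,r\pm1\}$, so admissibility is automatic there.

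For a finite set of points $Z$, put

$$\langle Z\rangle=\sum_{\pi\vdash Z}\ \prod_{J\in\pi}\ \sum_{g\ge0}\hbar^{2g-2+|J|}\omega_{g,|J|}(J).$$

Let $\mathfrak f_a(z)$ be the set of the $r$ points near $a$ in the fibre of $x$ through $z$.

**Theorem 2.1** ([13, Appendix C]; see also [3, Proposition 2.9]). *Consider an admissible curve with finitely many ramification points. Its correlators are the unique symmetric multidifferentials with $\omega_{0,1}=Y\,dX$ and $\omega_{0,2}=B$ that satisfy the following two conditions.*

*At every contributing point, after deleting the terms with $k\le0$ from $\omega_{0,1}$, the loop equations hold for $1\le i\le r$:*

$$\sum_{Z\subseteq\mathfrak f_a(z),\ |Z|=i}\langle Z\sqcup z_I\rangle=O\big(\zeta^{\,r+r\lfloor s(i-1)/r\rfloor}\big)\Big(\frac{d\zeta}{\zeta}\Big)^i.\tag{2.1}$$

*The stable correlators satisfy the projection formula*

$$\omega_{g,n+1}(z_0,z_I)=\sum_{a\text{ contributing}}\operatorname*{Res}_{z=a}\Big(\int_a^zB(z_0,\cdot)\Big)\,\omega_{g,n+1}(z,z_I).\tag{2.2}$$

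The Bouchard–Eynard formula [2] computes each residue in (2.2) from lower correlators evaluated on $\mathfrak f_a(z)$. Its denominators are products of differences $\omega_{0,1}(z')-\omega_{0,1}(z)$, each vanishing to order exactly $s-1$.

### 2.2. Approximating sequences

Fix a compact connected $\Sigma$, a bidifferential $B$, a non-constant meromorphic function $Y$ and a finite set $E\subset\Sigma$. Let $x$ be non-constant and meromorphic on $\Sigma\setminus E$, with ramification locus $R$. The set $R$ may accumulate at $E$. Write $\mathcal S=(\Sigma,x,Y/x,B)$.

**Definition 2.2.** An *approximating sequence* is a sequence of admissible meromorphic curves $\mathcal S_N=(\Sigma,x_N,Y/x_N,B)$ such that $x_N\to x$ locally uniformly on $\Sigma\setminus E$, as maps to $\mathbb P^1$, and the following holds.

**(P)** If a multiple pole $p\notin E$ of $Y$ contributes for $\mathcal S$, then $x_N$ and $x$ have the same order and the same type at $p$. No other multiple pole of $Y$ contributes for $\mathcal S_N$.

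Here *order* means the order of the zero or pole. The arguments of [3] also use both parts of (P): they take $s\le-1$ at the points of $E$, and they take the types of the finite ramification points to be preserved.

**Remark 2.3.** Condition (P) cannot simply be omitted from our results. Take $x=(1+z^2)e^{1+z^3}$, $Y=z^{-2}-z^{-1}+z$ and $\tau=0$ in (1.1). Then

$$Y-\frac1{X_N-X_N(0)}=\frac1{(N-1)z}+O(1).$$

So the origin has type $(2,1)$, and (2.1) gives $\omega^N_{1,1}$ a double pole there whose coefficient grows like $N$. No other ramification point approaches the origin. Hence $\omega_{1,1}^N$ diverges, although $x$ is holomorphic and unramified at all zeros of $dY$.

### 2.3. Germs

Let $q$ be a zero of $dY$, with $Y=Y(q)+z^m$ and $m\ge2$. Write $[f]$ for the class of $f\in\mathbb C((z))^\times$ modulo $\mathbb C((z^m))^\times$. When it is defined, $\nu(f)$ represents $[f]$ and depends only on $[f]$. Put

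$$\mathcal N=\Big\{\varepsilon+z+\sum_{k\ge2,\ k\not\equiv1\ (\mathrm{mod}\ m)}c_kz^k\Big\}\subset\mathbb C[[z]].$$

If $\nu(f)$ is a power series, it lies in $\mathcal N$. This happens exactly when $[f]$ contains a power series with non-zero linear term.

A *germ* is a class $[f]$ such that $\nu(f^\sigma)\in\mathcal N$ for some sign $\sigma=\pm1$. For $\xi\in\mathcal N$, we have $\nu(1/\xi)\in\mathcal N$ exactly when $\xi(0)\ne0$ or $m=2$. If $m=2$, then $\nu(1/\xi)=-\xi(-z)$. The transition $\xi\mapsto\nu(1/\xi)$ is continuous, so the germs form a topological space glued from two open copies of $\mathcal N$. Convergence in this space is the condition stated in Section 1.2.

**Lemma 2.4.** *Suppose that $x$ is meromorphic and the curve is admissible at $q$. Write $x^{\pm1}=z^\mu u(z)$ with $\mu\ge0$ and $u(0)\ne0$. Then one of the following holds:*

1. *$\mu\in\{0,m\}$ and $u'(0)\ne0$. If $\mu=m$, then $s=m+1$.*
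2. *$\mu\equiv\pm1\pmod m$. If $\mu\ge2$, then $s=m$.*

*In particular, $[x]$ is a germ.*

*Proof.* If $\mu=0$ and $x$ is ramified, then $s\ge r+m>r+1$, which is excluded. The case $\mu=1$ is clear. If $\mu\ge2$, then $r=\mu$. Either $r\nmid m$ and $s=m$, or $r\mid m$ and $m<s\le r+1$. The latter forces $r=m$ and $s=m+1$, which means $u'(0)\neq0$. ∎

## 3. The dual correlators

### 3.1. The $x$–$y$ swap

A *system* is a family of symmetric meromorphic multidifferentials $\omega_{g,n}$, $(g,n)\ne(0,1)$, with $\omega_{0,2}=B$. Its stable members may have poles only when an argument lies in a fixed discrete set. It is *regular at $p$* if they have no pole along $z_1=p$.

Put $\omega_k=\sum_g\hbar^{2g-2+k}\omega_{g,k}$ and $z_i^\pm=e^{\pm u_i\hbar\partial_X/2}z_i$, and define

$$\mathbb V^X_n[\omega](z_1,u_1;\dots;z_n,u_n)=\prod_{i=1}^n\frac{dX(z_i)}{u_i\hbar}\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\prod_{(i_1,\dots,i_k)\in\Gamma}\int_{z_{i_1}^-}^{z_{i_1}^+}\!\!\cdots\int_{z_{i_k}^-}^{z_{i_k}^+}\omega_k.\tag{3.1}$$

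Here $\Gamma$ runs over connected hypergraphs on the vertices $1,\dots,n$. Edges have $k\ge1$ legs, may be repeated, and may meet a vertex several times. On an edge $(i,i)$, one subtracts $dX\,dX'/(X-X')^2$ from $B$. Set

$$\mathbb W_n=\prod_ie^{u_i(S(u_i\hbar\partial_X)-1)Y(z_i)}\ \mathbb V_n^X[\omega],\qquad \mathcal F\alpha=-e^{-vX}\sum_{r\ge0}\Big(-d\frac1{dY}\Big)^re^{vX}[u^r]\alpha.$$

Define $\mathbb W^\vee_n$ and $\mathcal F^\vee$ by exchanging $(X,u,\omega)$ with $(Y,v,\omega^\vee)$. We quote the following local statements.

**Theorem 3.1** ([8]; [5, Section 3]; [7, Sections 3–4]). *Every system $\omega$ has a dual system $\omega^\vee$ with these properties.*

1. *We have*
$$\mathbb W_n^\vee=\mathcal F_1\cdots\mathcal F_n\mathbb W_n+\delta_{n,1}\frac{dY}{v_1\hbar},\tag{3.2}$$
*and likewise with the roles exchanged. At $v_i=0$, this expresses $\omega^\vee_{g,n}-(-1)^n\omega_{g,n}$ as a universal differential polynomial in lower correlators, $dX^{\pm1}$ and $dY^{\pm1}$.*

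2. *Suppose that $X$ and $Y$ are holomorphic at $p$, that $dX$ has a simple zero there, and that $dY(p)\ne0$. If $\omega$ satisfies (2.1) at $p$, then $\omega^\vee$ is regular at $p$.*

3. *If $\operatorname{ord}_pdX+\operatorname{ord}_pdY\le-2$ and $\omega$ is regular at $p$, then so is $\omega^\vee$.*

4. *With $\tilde B=B-dX\,dX'/(X-X')^2$,*
$$\begin{aligned}\omega^\vee_{0,3}&=-\omega_{0,3}+\sum_{\mathrm{cyclic}}d_1\frac{B(z_1,z_2)B(z_1,z_3)}{dX(z_1)\,dY(z_1)},\\ \omega^\vee_{1,1}&=-\omega_{1,1}+d\Big(\frac{\tilde B(z,z)}{2\,dX\,dY}-\frac1{24}\partial_Y^2\frac{dY}{dX}\Big).\end{aligned}\tag{3.3}$$

### 3.2. The ladder equations

The *reduced dual* of $\omega$ is the system

$$\eta_{g,n}=\omega^\vee_{g,n}-\delta_{n,1}[\hbar^{2g}]\big(S(\hbar\partial_Y)^{-1}X\big)\,dY.\tag{3.4}$$

Put $\mathcal V_n(z,v;z_I)=\mathbb V^Y_{n+1}[\eta](z,v;z_1,0;\dots;z_n,0)$. For an integer $j\ge1$, put

$$\xi^{[j]}=\prod_{i=1}^j\Big(e^{(i-\frac{j+1}2)\hbar\partial_Y}\xi\Big).$$

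The one-legged edges in (3.1) exponentiate, and $jS(jt)/S(t)=\sum_{i=1}^je^{(i-\frac{j+1}2)t}$. Therefore, for $\sigma=\pm1$,

$$x^{\sigma j}\,\mathbb W^\vee_{n+1}(z,\sigma j;z_I,0)=(x^\sigma)^{[j]}\,\mathcal V_n(z,\sigma j;z_I).\tag{3.5}$$

Let $Y$ be finite at $p$, and let $\xi$ be a formal power series there. The *ladder equations* $L^\sigma(\xi)$ are

$$\operatorname*{Res}_{z=p}f\,\xi^{[j]}\,\mathcal V_n(z,\sigma j;z_I)=0\qquad\big(j\ge1,\ n\ge0,\ f\in\mathbb C[[Y-Y(p)]]\big).\tag{3.6}$$

Since $(\xi f)^{[j]}=\xi^{[j]}f^{[j]}$, they are unchanged when $\xi$ is multiplied by a unit of $\mathbb C[[Y-Y(p)]]$.

**Lemma 3.2.** *Suppose that $Y$ is finite at $p$, that $\xi=x^\sigma$ is holomorphic and unramified at $p$, and that $\omega$ is regular at $p$. Then $\eta$ has no residues at $p$ and satisfies $L^\sigma(\xi)$. The pole order of $\eta_{g,n}$ is bounded in terms of $g$, $n$ and $\operatorname{ord}_pdY$.*

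*Proof.* The vector field $\partial_X=\sigma\xi\partial_\xi$ is holomorphic at $p$. In (3.1), we may regularize $B$ using $\xi$ instead of $X$, provided we replace $dX/(u\hbar)$ by $dX/\varsigma(u\hbar)$. Hence $\xi\,\mathbb W_n$ is holomorphic at $z_1=p$.

Insert (3.5) and (3.2) into (3.6) and integrate by parts. The resulting integrands $(\partial_Y^rf)\,\xi^j[u^r]\mathbb W_{n+1}$ are holomorphic, so their residues vanish.

At $v_1=0$, the terms of $\mathcal F_1$ with $r\ge1$ are exact, and the term with $r=0$ is holomorphic. The correction in (3.4) is also exact, so $\eta$ has no residues. The pole bound follows because $dX$ has at most a simple pole and $r$ is bounded in terms of $g$ and $n$. ∎

**Lemma 3.3.** *Suppose that $\eta$ has no residues at $p$, obeys this pole bound, and satisfies $L^\sigma(\xi)$ with $\xi'(0)\ne0$. Then the principal part of $\eta_{g,n+1}(z,z_I)$ at $z=p$ is given by universal polynomials in the coefficients of $\xi$, in $1/\xi'(0)$, and in Laurent coefficients at $p$ of lower correlators. If $dY(p)\neq0$, then $\eta$ is regular at $p$.*

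*Proof.* The coefficient of $\hbar^{2g-1+n}$ in $\xi^{[j]}\mathcal V_n$ is $\xi^j\eta_{g,n+1}$ plus an expression in lower correlators. So (3.6) gives $\operatorname{Res}\,(\xi-\xi(0))^l\eta_{g,n+1}$ for every $l\ge1$. This is a triangular system for the principal part. If $dY(p)\ne0$, the lower expression is holomorphic by induction, and all these residues vanish. ∎

**Definition 3.4.** At a zero of $dY$, a system $\eta$ *belongs to* a germ $[f]$ if it has no residues, obeys the pole bound, and satisfies $L^\sigma(\nu(f^\sigma))$ for every $\sigma$ with $\nu(f^\sigma)\in\mathcal N$.

A spectral curve has *property* (D) if the reduced dual $\eta$ of its correlators satisfies both of the following:

- $\eta$ is regular away from the zeros of $dY$ and the contributing multiple poles of $Y$;
- at each zero of $dY$, $\eta$ belongs to $[x]$.

Each coefficient of (3.6) is a polynomial equation in finitely many coefficients. Thus the relation "belongs to" is preserved under simultaneous limits of systems and germs.

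### 3.3. A convergence lemma

Let $D\subset\Sigma$ be a finite disjoint union of closed discs, in which $dY$ has zeros or poles at most at the centres. If $x$ is defined only near $D$, we can run the recursion on $D$. Formula (2.2) then extends the correlators to $\Sigma$.

**Lemma 3.5.** *Let the $x_N$ be meromorphic near $D$ and define admissible curves with property (D) there. Assume the following.*

1. *We have $x_N\to x$ uniformly on a neighbourhood $A$ of $\partial D$ on which $x$, $dx$ and $dY$ have no zeros or poles.*
2. *The germs $[x_N]$ converge at each zero of $dY$ in $D$.*
3. *If a multiple pole of $Y$ contributes for some $N$, then $x_N\to x$ on its whole disc. In that disc $x$ has no other ramification point, and all $x_N$ have the same order and type as $x$ at the centre.*

*Then the stable $\omega^N_{g,n}$ converge locally uniformly on $(A\cup(\Sigma\setminus D))^n$, and the $\eta^N_{g,n}$ on $A^n$. The limits depend only on $x$ and the limiting germs.*

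*Proof.* We use induction on $\chi$. By Theorem 3.1(1),

$$T^N=\omega^N_{g,n+1}-(-1)^{n+1}\eta^N_{g,n+1}$$

converges on $A^{n+1}$ away from the diagonals. It is holomorphic, so by Cauchy's formula it converges on the diagonals too.

Take $z_I\in A^n$, and write (2.2) as a sum of integrals over the boundary circles. On a disc as in assumption 3, use the Bouchard–Eynard formula. The deck transformations converge, and the denominators keep their orders of vanishing in the limit. The Laurent coefficients of lower correlators converge, being Cauchy integrals over $\partial D$. So the contribution of this disc converges.

On any other disc, substitute $T^N+(-1)^{n+1}\eta^N_{g,n+1}$ for $\omega^N_{g,n+1}$. The integral of the first term converges. By (D), the integral of the second vanishes unless the centre is a zero of $dY$. In that case it depends only on the principal part at the centre, which converges by Lemma 3.3.

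The circles can be moved within $A$, so $\omega^N_{g,n+1}$ converges on $A^{n+1}$, and hence so does $\eta^N_{g,n+1}$. Applying (2.2) in each variable extends the convergence to $\Sigma\setminus D$. Every limit taken is determined by $x$ and the limiting germs. ∎

### 3.4. Arbitrary admissible ramification

**Proposition 3.6.** *Every compact admissible meromorphic spectral curve has property (D).*

*Proof.* Let $D$ consist of small discs around the zeros and poles of $x$, $dx$ and $dY$. Outside $D$, the regularity of $\eta$ is clear. We deform $x$ separately in each disc.

*First step: the deformation.* Leave $x$ unchanged at the multiple poles of $Y$, and at those simple poles of $Y$ where $x\in\{0,\infty\}$.

At any other centre $a$, choose $z$ with $Y=Y(a)+z^m$, $m\ge1$, or with $Y=1/z$. We describe the case $x(a)\ne\infty$. For $x(a)=\infty$, apply the same construction to $1/x$; the pair $(1/x,-Y)$ has the same fibres and the same $\omega_{0,1}$.

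Write $x=z^\mu u(z)$ with $u(0)\ne0$. If $\mu=0$, put $k=\delta=0$. Otherwise, using Lemma 2.4, write $\mu=km+\delta$ with $\delta\in\{0,\pm1\}$, taking $\delta=0$ if $m=1$. Set

$$\tilde x=u(z)\,e^{tz}\,(z-t_0)^\delta\prod_{i=1}^k(z^m-t_i^m).$$

The parameters are small and generic, except that $t_0=t_1$ when $\delta=-1$. Then $\tilde x$ is holomorphic, and its zeros and critical points are simple and distinct from $a$.

*Second step: the deformed curve has property (D).* At unramified points where $Y$ is finite, apply Lemmas 3.2 and 3.3. At zeros of $dY$ both signs are available, because $\tilde x\in\mathbb C^*$ there. At the critical points in the deformed discs, apply Theorem 3.1(2).

At a pole of $Y$ that does not contribute, either $\operatorname{ord}d\tilde X\le0$ or $Y\,d\tilde X$ has a pole. In both cases Theorem 3.1(3) applies. The correction in (3.4) is holomorphic at these poles and at the critical points.

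*Third step: the limit.* Let the parameters tend to zero. At a zero of $dY$ we have $[\tilde x]=[ue^{tz}(z-t_0)^\delta]\to[x]$. By Lemma 3.5, applied to arbitrarily small discs, the correlators converge away from the centres to a limit $\omega'$.

The reduced dual of $\omega'$ satisfies the conditions in (D). The family $\omega'$ is meromorphic at the deformed centres by the inverse swap, and it satisfies (2.2). By Theorem 2.1, it remains to verify (2.1) for $\omega'$. At an unramified centre, we read (2.1) as regularity. In the undeformed discs, these conditions pass directly to the limit.

*Fourth step: the loop equations.* In a deformed disc, let $r$ be the local degree of $x$ at $a$. If $Y(a)$ is finite, subtract it from $Y$. Over a small disc $\Delta$ around $x(a)$, consider

$$P(w,U)=\sum_{Z\subseteq\tilde x^{-1}(w)}U^{r-|Z|}\,\frac{(-\hbar)^{|Z|}\langle Z\sqcup z_I\rangle}{\prod_{z\in Z}d\tilde X(z)}=\sum_{i=0}^rP_i(w)\,U^{r-i},$$

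formed from the deformed correlators. It converges on $\partial\Delta$ to the same expression for $\omega'$.

The loop equations of type $(2,3)$ say that $P$ is holomorphic at the branch points of $\tilde x$. If a fibre contains several critical points, first give each its own base variable, and then set these variables equal.

Suppose $x(a)\ne0$. If $Y(a)$ is finite, then $P$ and its limit are holomorphic on $\Delta$, which is (2.1). If $Y$ has a simple pole at $a$, then $P$ has at most a simple pole at $w=x(a)$, and in $P_1$ only $\omega_{0,1}$ produces it. For $r\ge2$, the trace of $Y$ under $x$ is holomorphic, so the limit satisfies (2.1) with $s=r-1$. For $r=1$, we get regularity of $\omega'$.

Finally, suppose $x(a)=0$. Group the zeros of $\tilde x$ by their values $Y_j$ of $Y$. For $\delta=0,1,-1$, the group sizes $\lambda_j$ are, respectively,

$$(m^k),\qquad(m^k,1),\qquad(m^{k-1},m-1),$$

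where exponents denote repetition. Every correlator other than $\omega_{0,1}$ acquires a factor $w$ for each division by $d\tilde X$. Hence $[w^l]P$ is divisible by $\prod_j(U-Y_j)^{\max(\lambda_j-l,0)}$. In the limit, all $Y_j$ vanish, so $[w^l]P_i=0$ whenever $i>\sum_j\min(\lambda_j,l)$.

Equation (2.1) requires this vanishing for $l\le s(i-1)/r$. It therefore suffices to check

$$\sum_j\min(\lambda_j,l)<1+lr/s\qquad(0\le l<s).$$

This is clear for $l=0$, which covers $m=1$. For $l\ge1$, the left side equals $l$, $kl+1$ and $kl$ in the three cases. The corresponding values of $r/s$ are $m/(m+1)$, $k+1/m$ and $k-1/m$. The inequality holds in each case. ∎

## 4. Recovering the germ

In this section $Y=z^m$ with $m\ge2$. A *local system* is the formal analogue of the Laurent expansion of a system at $z_1=\dots=z_n=0$. Residues in $z$ are taken with $|z|<|z_i|$.

**Theorem 4.1.** *A local system belongs to at most one germ. If $\eta^N$ belongs to a germ $\gamma_N$ and $\eta^N$ converges, then $\gamma_N$ converges.*

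### 4.1. Weights and degrees

The *coefficients of* $\eta$ are the coefficients of the monomials $\hbar^\chi\prod_iz_i^{k_i}\,dz_i/z_i$ in $\hbar^\chi\eta_{g,n}$. For $\eta_{0,2}$, we first subtract $dz_1dz_2/(z_1-z_2)^2$. We give such a monomial, and its coefficient,

$$\text{weight}=m\chi+\sum k_i,\qquad\text{degree}=\text{weight}+\chi.$$

A coefficient is *free* if all $k_i>0$. Free coefficients have positive weight and positive degree.

We use two symmetries of the ladder equations. The substitution $\eta_{g,n}\mapsto(-1)^n\eta_{g,n}$ exchanges $L^+$ and $L^-$. *Rescaling by* $\lambda$ replaces $\xi$ by $\lambda^{-1}\xi(\lambda z)$ and multiplies each coefficient of weight $w$ by $\lambda^w$. It preserves (3.6), by the substitution $(z,\hbar)\mapsto(\lambda z,\lambda^m\hbar)$.

Call $(\eta,\xi)$ a *solution* if $\xi=\sum_{k\ge0}\xi_kz^k$ has $\xi_1=1$, and $\eta$ has no residues, obeys the pole bound and satisfies $L^+(\xi)$.

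**Lemma 4.2.** *The following hold for every solution.*

1. *A coefficient of weight $w$ is a universal polynomial in the $\xi_k$ and the free coefficients. It is homogeneous of weight $w$ when $\xi_k$ has weight $k-1$.*

2. *Suppose $\xi_0=1$. A genus zero coefficient of degree $d$ vanishes if $d<0$, and is a universal constant if $d=0$. If $d>0$, it is a universal polynomial in $\xi_2,\dots,\xi_{d+1}$ and the free coefficients.*

3. *Write $\xi/\xi'=\sum b_kz^k$, and let $\beta$ be the constant term of the regular part of $B$. Then $b_0,\dots,b_{m-2}$ are fixed multiples of coefficients of $\eta$. If $b_0\ne0$, so is*
$$12\beta b_0+(3-m)b_2-\frac{b_1^2-1}{b_0}.\tag{4.1}$$

*Proof.* (1) Polynomiality follows from Lemma 3.3, symmetry and induction on $\chi$. By rescaling, we may keep only the component of weight $w$.

(2) Put $X=\log\xi=z+\sum_{k\ge2}X_kz^k$. The genus zero part of (3.6), with $f=1$, is

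$$\sum_{\pi\vdash I}j^{|\pi|-1}\operatorname*{Res}_{z=0}e^{jX}dY\prod_{J\in\pi}\frac{\eta_{0,|J|+1}(z,z_J)}{dY}=0.\tag{4.2}$$

Each of its coefficients is a polynomial in $j$, so the coefficient of every $j^l$ vanishes. These equations determine $\operatorname{Res}X^l\eta_{0,n+1}$ from lower correlators. They are homogeneous for the degree when $X_k$ has degree $k-1$. Thus a coefficient of degree $d$ is a homogeneous polynomial of degree $d$ in the $X_k$ and the free coefficients, all of which have positive degree.

(3) The principal parts of $\eta_{0,3}$ and $\eta_{1,1}$ depend only on finite jets of $\xi$ and $B$. By Lemma 3.2, we may compute them from (3.3), with $x=\xi$ and all stable $\omega_{g,n}$ zero.

Put $b=\xi/\xi'$. The coefficient of $z_2^{-2}z_3^{-2}dz_2dz_3$ in $\eta_{0,3}$ has the principal part of $d(b/Y')$, which gives $b_0,\dots,b_{m-2}$. Let $\beta(z)$ be the regular part of $B$ on the diagonal. Then $\tilde B(z,z)=(\beta(z)-\frac16\{X,z\})\,dz^2$, where $\{X,z\}$ is the Schwarzian derivative. So $\eta_{1,1}$ has the principal part of

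$$d\Big[\frac1{Y'}\Big(\frac{\beta(z)b}2+\frac{b''}{12}-\frac{b'^2-1}{24b}\Big)-\frac1{24}\partial_Y^2(bY')\Big].$$

The coefficient of $z^{1-m}$ in the bracket is (4.1) divided by $24m$. ∎

### 4.2. Two model curves

The ladder equations with $j=1$ are linear in $\xi$. For $\phi\in\mathbb C[[z]]$, put

$$\Lambda_\eta(\phi)=\Big(\operatorname*{Res}_{z=0}\phi(z)\,\mathcal V_n(z,1;z_I)\Big)_{n\ge1}.$$

Every solution satisfies $\Lambda_\eta(\xi)=0$. Each coefficient of $\Lambda_\eta(\phi)$ involves only finitely many coefficients of $\phi$. The *genus zero part* of the $n$th component is its term of order $\hbar^{n-1}$. From (3.1) and (4.2) we read off two facts.

- **(W)** The coefficient of a monomial of weight $w$ in $\Lambda_\eta(z^k)$ is a homogeneous polynomial of weight $w-k$ in the coefficients of $\eta$.
- **(G)** In the genus zero part of the $n$th component, the coefficient of a monomial of degree $d$ is a polynomial of degree at most $d-k$ in genus zero coefficients with $\chi\le n-1$.

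Let $\bar\eta^{\,\varepsilon}$ be the reduced dual for the curve $\mathbb P^1$ with $x=z+\varepsilon$ and $Y=z^m$. Write $\bar\Lambda^\varepsilon$ for the corresponding linear map. By Proposition 3.6, $\bar\eta^{\,\varepsilon}$ has poles only at $z_i=0$, so its free coefficients vanish. By Lemma 4.2(1), $\bar\eta^{\,1}$ has no terms of positive weight, and its part of weight zero is $\bar\eta^{\,0}$.

**Lemma 4.3.**

1. *If $k\ge2$ and $k\not\equiv1\pmod m$, then $\bar\Lambda^0(z^k)\ne0$.*
2. *If $m\nmid k$ and $n=\lceil k/m\rceil+1$, then the genus zero part of the $n$th component of $\bar\Lambda^1(z^k)$ contains a monomial of degree $k$.*
3. *If the weights occurring in $\bar\Lambda^1(\phi)$ are bounded above, then $\phi\in\mathbb C[z]+(1+z)\,\mathbb C[[Y]]$.*

The proof is in Appendix A.

**Lemma 4.4.** *Let $(\eta,\xi)$ be a solution, and let $K\ge2$. Suppose that either $\xi_0=0$ and $K\not\equiv1\pmod m$, or $\xi_0=1$ and $m\nmid K$. Then $\xi_K$ is a universal polynomial in $\xi_2,\dots,\xi_{K-1}$ and the coefficients of $\eta$.*

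*In the second case, if $\lceil K/m\rceil\le K-2$, the polynomial can be chosen without constant term, and so that all coefficients of $\eta$ in it have positive weight.*

*Proof.* Suppose $\xi_0=0$. By Lemma 4.2(1), $\eta$ is $\bar\eta^{\,0}$ plus terms of positive weight. Choose a monomial occurring in $\bar\Lambda^0(z^K)$; it has weight $K$. By (W), its coefficient in $\Lambda_\eta(z^k)$ vanishes for $k>K$ and is a non-zero constant for $k=K$. So $\Lambda_\eta(\xi)=0$ can be solved for $\xi_K$.

If $\xi_0=1$, argue in the same way with Lemma 4.3(2), (G) and Lemma 4.2(2). The resulting polynomial involves only genus zero coefficients with $\chi\le\lceil K/m\rceil$.

Now assume $\lceil K/m\rceil\le K-2$. The coefficients of weight at most zero that appear have degree at most $K-2$. Lemma 4.2(2) expresses them through $\xi_2,\dots,\xi_{K-1}$ and free coefficients. Evaluating at the solution $(\bar\eta^{\,1},1+z)$ shows that the constant term vanishes. ∎

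### 4.3. Proof of Theorem 4.1

For $\xi=1+z+\cdots$, put $\hat\xi=\xi/\sum_{m\mid k}\xi_kz^k$. This series has the same ladder equations as $\xi$, and $\hat\xi_k=0$ for positive multiples $k$ of $m$.

*First step: uniqueness.* Suppose that $\eta$ belongs to $[\xi^\sigma]$, with $\xi\in\mathcal N$. By Lemma 4.2(3), $\eta_{0,3}$ determines $\sigma\xi/\xi'$ modulo $z^{m-1}$. In particular, it determines whether $\xi(0)=0$.

If $\xi(0)=0$ and $m\ge3$, it also determines $\sigma$. In the other cases we may take $\sigma=1$. Thus two germs to which $\eta$ belongs have representatives with the same sign and the same constant term $\varepsilon$. By the sign symmetry, assume $\sigma=1$.

If $\varepsilon=0$, Lemma 4.4 determines $\xi$. Otherwise, after rescaling by $\varepsilon$, it determines $\hat\xi$. This proves uniqueness.

*Second step: reduction to a degenerate case.* It now suffices to show that every subsequence of $(\gamma_N)$ has a convergent subsequence. Indeed, any such limit must be the unique germ to which $\lim\eta^N$ belongs.

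Passing to a subsequence and using the sign symmetry, assume $\gamma_N=[\xi]$ with

$$\xi=\varepsilon+z+\sum c_kz^k\in\mathcal N.$$

We suppress the index $N$. The sequence $\varepsilon=b_0$ is bounded by Lemma 4.2(3), and we must bound each $c_k$.

If $\varepsilon=0$ along a subsequence, Lemma 4.4 does this. If $\varepsilon$ stays away from zero along a subsequence, rescale by $\varepsilon$ and apply Lemma 4.4 to $\hat\xi$. There remains the case $0\ne\varepsilon\to0$.

*Third step: bounding $c_2$.* We have

$$b_1=1-2\varepsilon c_2,\qquad b_2=-c_2+\varepsilon(4c_2^2-3c_3).$$

If $m=2$, then $c_3=0$, and (4.1) equals $12\beta\varepsilon+3c_2$. So $c_2$ is bounded.

If $m\ge3$, then $(3-m)b_2$ is bounded by Lemma 4.2(3), so (4.1) gives $b_1^2=1+O(\varepsilon)$. Passing from $\xi$ to $\nu(1/\xi)$, together with the sign symmetry, changes the signs of $b_0$ and $b_1$. Along a subsequence we may therefore assume $b_1=1+O(\varepsilon)$. Again $c_2$ is bounded.

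*Fourth step: the rescaled solution is close to the model.* Rescale by $\varepsilon$. From now on, $\xi=1+z+\sum\xi_kz^k$ with $\xi_k=c_k\varepsilon^{k-1}$, and each coefficient of $\eta$ of weight $w$ is $O(\varepsilon^w)$.

The third step gives $\hat\xi_2=O(\varepsilon)$. If $m=2$, it also gives $\hat\xi_3=-\xi_2=O(\varepsilon)$. All remaining $K\ge2$ with $m\nmid K$ satisfy $\lceil K/m\rceil\le K-2$. By Lemma 4.4 and induction, $\hat\xi_K=O(\varepsilon)$ for every $K\ge2$. Since $\xi=\nu(\hat\xi)$, Lemma 4.2(1) yields

$$\xi=1+z+O(\varepsilon),\qquad\eta=\bar\eta^{\,1}+O(\varepsilon).\tag{4.3}$$

*Fifth step: improving the estimate.* We prove by induction on $M\ge1$ that

$$\xi_k=O(\varepsilon^{\min(k-1,M)})\qquad(k\ge2).\tag{4.4}$$

The case $M=1$ is (4.3). Assume (4.4) for $M$. Let $\Phi$ be the space of power series supported on exponents $k\ge M+2$ with $k\not\equiv1\pmod m$. Write

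$$\xi=\sum_{k\le M+1}\xi_kz^k+\varepsilon^M\phi,\qquad\phi\in\Phi,\quad\phi=O(1).$$

Consider a monomial of weight $w\ge M+2$ in the equation $\Lambda_\eta(\xi)=0$. By (W), the finite sum contributes $O(\varepsilon^{w-1})$, hence $O(\varepsilon^{M+1})$. Dividing by $\varepsilon^M$ and using (4.3), we find that every coefficient of weight at least $M+2$ in $\bar\Lambda^1(\phi)$ is $O(\varepsilon)$.

These coefficients are linear forms on $\Phi$, independent of $N$. We claim that their only common zero is $0$. A common zero lies in $\mathbb C[z]+(1+z)\mathbb C[[Y]]$ by Lemma 4.3(3). Having no exponents congruent to $1$, it is a polynomial. If its leading term were $cz^k\ne0$, the part of weight $k$ of its image would be $c\bar\Lambda^0(z^k)$. This is non-zero by Lemma 4.3(1), and $k\ge M+2$, a contradiction.

Each of these forms involves finitely many coordinates, and $\Phi$ is the full dual of the space of such forms. So they span that space. Every coordinate of $\phi$ is thus a fixed finite linear combination of them, and $\phi=O(\varepsilon)$. This proves (4.4) for $M+1$.

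Taking $M\ge k-1$ shows that $c_k$ is bounded. A diagonal subsequence of the germs therefore converges. ∎

## 5. Topological recursion at essential singularities

### 5.1. The criterion

We return to the setting of Section 2.2. We say that *the correlators converge* if every stable $\omega^N_{g,n}$ converges locally uniformly on $(\Sigma\setminus(E\cup R))^n$.

**Theorem 5.1.**

1. *The correlators of an approximating sequence converge if and only if the germs $[x_N]$ converge at every zero of $dY$. The limits are then meromorphic wherever $dX$ is.*
2. *Two such sequences have the same limiting correlators if and only if they have the same limiting germs.*
3. *Suppose that $\mathcal S$ is admissible on $\Sigma\setminus E$. Prescribe any germ at each zero of $dY$ in $E$, and the germ $[x]$ at the other zeros. Then some approximating sequence has these limiting germs.*

*Proof.* Suppose that the germs converge. Choose small discs around the points of $E$, with boundaries avoiding the zeros and poles of $x$ and $dx$. Add small discs around the finitely many remaining points of $R$. By Hurwitz's theorem, these discs contain all ramification points of $x_N$ for large $N$.

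Proposition 3.6 and (P) allow us to apply Lemma 3.5. Since the discs can be arbitrarily small, the correlators converge, and their limits depend only on $x$ and the limiting germs.

The poles of $\eta^N_{g,n}$ lie in a fixed finite set and have bounded order. At contributing multiple poles of $Y$, the bound comes from the constancy of the order and type. So the $\eta^N_{g,n}$ lie in a finite-dimensional space, and their limit is meromorphic on $\Sigma^n$. The inverse swap shows that $\lim\omega^N_{g,n}$ is meromorphic wherever $dX$ is.

Conversely, suppose that the correlators converge, and let $q$ be a zero of $dY$. Choose a small circle around $q$ avoiding the zeros and poles of $x$ and $dx$. By Theorem 3.1(1), $\eta^N$ converges near this circle, to a limit determined by $x$ and $\lim\omega^N$.

By Proposition 3.6, $\eta^N$ has no pole inside the circle except at $q$, where it belongs to $[x_N]$. Its Laurent coefficients at $q$ therefore converge. By Theorem 4.1, $[x_N]$ converges, and its limit is determined by $\lim\omega^N$. This proves (1) and (2).

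For (3), write the prescribed germs in $E$ as $[\xi_q^{\sigma_q}]$ with $\xi_q\in\mathcal N$. Runge's theorem with jet interpolation gives meromorphic functions $x_N$ on $\Sigma$ such that:

- $|x_N-x|<1/N$ outside the discs of radius $1/N$ around $E$;
- $x_N-x$ vanishes to order $N$ at the zeros and poles of $dY$ outside $E$;
- $x_N$ is unramified on $E$, and agrees with $\xi_q^{\sigma_q}$ to order $N$ at each zero $q\in E$ of $dY$.

For large $N$, the orders and types of $\mathcal S_N$ and $\mathcal S$ agree at the zeros and poles of $dY$ outside $E$. Hence $\mathcal S_N$ is admissible and satisfies (P). Its germs have the prescribed limits. ∎

### 5.2. Independence of the approximation

**Corollary 5.2.** *Let $\mathcal S$ be admissible on $\Sigma\setminus E$. Consider the approximating sequences for which $x_N$ and $x$ have the same order at each zero of $dY$ in $R$. Their correlators all converge if and only if $dY$ has no zero in $E$. In that case they all have the same limit.*

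*Proof.* Let $q\notin E$ be a zero of $dY$. If $q\notin R$, then $x_N^\sigma\to x^\sigma$ uniformly near $q$ for a sign that makes $x^\sigma$ holomorphic and unramified. If $q\in R$, then $x_N/x\to1$ uniformly near $q$. In both cases $[x_N]\to[x]$. So the limit exists and is unique when $dY$ has no zero in $E$.

If $dY$ has a zero in $E$, the proof of Theorem 5.1(3) gives two sequences of the stated kind with different limits. Interlacing them gives a divergent one. ∎

For instance, take $\Sigma=\mathbb P^1$ and $xy=z$. Then every non-constant meromorphic function $x$ on $\mathbb C$, such as $\Gamma(z)$ or $e^{e^z}$, has canonical correlators. Every rational approximation of $x$ computes them.

### 5.3. Transalgebraic spectral curves

**Corollary 5.3.** *Let $x=M_0e^{M_1}$, let $E$ be the set of poles of $M_1$, and let $\mathcal S$ be admissible on $\Sigma\setminus E$. Let $N$ run through an infinite set for which (1.1) is an approximating sequence.*

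*The correlators converge if and only if $M_1$ is locally a meromorphic function of $Y$ at every $q\in E$ with $dY(q)=0$. The limits are then meromorphic on $\Sigma^n$, and depend neither on $\tau$ nor on the set of indices. The condition holds automatically if $(x,y)$ is injective.*

*Proof.* At a zero of $dY$ outside $E$, we have $x_N/x\to1$, so $[x_N]\to[x]$. Now let $q\in E$ be a zero of $dY$. If $M_1$ is locally a function of $Y$, then $[x_N]=[M_0]$ for all $N$ and $\tau$. Theorem 5.1 gives sufficiency, meromorphy and independence.

Conversely, suppose that $\xi_N=\nu(x_N^\sigma)$ converges in $\mathcal N$. Let $\theta$ be a primitive $m$th root of unity, and write

$$G_N(z)=\frac{x_N(\theta z)}{x_N(z)}=\Big(\frac{\xi_N(\theta z)}{\xi_N(z)}\Big)^\sigma,\qquad\log\frac{G_N(z)}{G_N(0)}=\sum_{k\ge1}a_k(N)z^k.$$

With $\psi=1/M_1$, formula (1.1) reads

$$x_N=M_0\Big(\frac{N\psi+\tau}{N\psi+\tau-1}\Big)^N.$$

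Hence $a_k$ is a polynomial in $N$ of degree at most $k+1$. The coefficient of $N^2$ in $\sum a_kz^k$ is $c\,(\psi(\theta z)-\psi(z))$. Here $c=1$ for $\tau\in\{0,1\}$, and $c=1/(\tau(1-\tau))$ otherwise.

Put $\varepsilon_N=\xi_N(0)$. If $\varepsilon_N$ vanishes or stays away from zero along a subsequence, then every $a_k$ is bounded along it, and is therefore constant. Thus $\psi(\theta z)=\psi(z)$, as required.

It remains to exclude $0\ne\varepsilon_N\to0$. For $\tau\in\{0,1\}$, the absolute order of $x_N$ at $q$ tends to infinity, so Lemma 2.4 forces $\varepsilon_N=0$.

For other $\tau$, the polynomial $a_1=\sigma(\theta-1)/\varepsilon_N$ is unbounded and has no linear term. So $\varepsilon_N=O(N^{-2})$, and $a_k\varepsilon_N^k\to0$ for $k\ge2$. But $\xi_N(\varepsilon_Nz)/\varepsilon_N\to1+z$, which gives

$$a_k\varepsilon_N^k\longrightarrow\sigma(-1)^{k-1}\frac{\theta^k-1}{k}.$$

This limit cannot vanish for both $k=2$ and $k=3$.

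Finally, suppose that $(x,y)$ is injective. Let $C$ be the normalization of the component of $\{Y(z)=Y(z')\}\subset\Sigma^2$ containing the points $(z,\theta z)$. If $M_1(z)-M_1(z')$ were non-constant on the compact curve $C$, then $x(z)/x(z')$ would have an essential singularity near which it omits $0$ and $\infty$. By Picard's theorem it would equal $1$ infinitely often, contradicting injectivity. So $M_1(\theta z)-M_1(z)$ is constant. Summing over the orbit of $\theta$ shows that the constant is zero. ∎

**Example 5.4.** Take $Y=z^2$ and $\tau=\frac12$, as in Section 1.1.1. All the approximants considered there are unramified at $0$ and $\infty$, so they form approximating sequences.

For $x=ze^{z^{-3}}$, the correlators diverge by Corollary 5.3. The orders $m_0=1$ of $M_0$ and $m_1=3$ of $M_1$ nevertheless satisfy the congruence $(m_0\bmod m_1)\equiv\pm1\pmod 2$ suggested in [3]. Such a congruence therefore cannot suffice without the injectivity of $(x,y)$ required in [3, Definition 2.1].

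For $x=ze^{z^{-2}}$, the limiting germ is $[z]$. The extra factor in Section 1.1.1 changes it to $[z+az^2]$. The computation in Lemma 4.2(3) gives $\lim\eta^N_{1,1}=\frac a{16}\,d(1/z)$. By (3.3), the limit of $\omega_{1,1}^N$ changes by $a\,dz/(16z^2)$.

## 6. Conclusion and open questions

For fixed meromorphic $xy$, and under (P), the limits of topological recursion at essential singularities are classified by germs at the zeros of $d(xy)$. The following questions are not answered here.

- What replaces the germ at a contributing multiple pole of $xy$? Remark 2.3 shows that a further condition is needed once (P) is dropped.
- Is there a similar criterion when $xy$ varies with $N$, or has essential singularities itself?
- Do the coefficients of a limiting germ have an enumerative meaning, and how do they enter the quantum curve?
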